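\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}
\title{A short proof that Maltsev digraphs have a majority polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazda showed that every finite digraph with a Maltsev polymorphism has a
majority polymorphism. We give a short proof that works directly with the
out-neighbourhoods of the digraph. A separate argument based on the same
construction extends the theorem to infinite digraphs.
\end{abstract}

\begin{keyword}
digraph \sep Maltsev polymorphism \sep majority \sep out-neighbourhood
\MSC[2020] 08A70 \sep 05C20
\end{keyword}
\end{frontmatter}

\section{Introduction}

The polymorphisms of a finite relational structure govern the complexity of
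its Constraint Satisfaction Problem. Maltsev and majority polymorphisms each
make this problem tractable, and in general neither kind implies the other.
Kazda \cite{Kazda} discovered that finite digraphs are an exception: for them,
Maltsev implies majority. Carvalho, Egri, Jackson and Niven \cite{CEJN}
generalized his results to other operations, including minority and Pixley
operations; see also \cite[Section 4.4]{Bodirsky}. Vodolazskiy
\cite{Vodolazskiy} gave an explicit formula for the majority under the
additional hypothesis that the Maltsev polymorphism is conservative, that is,
always returns one of its arguments.

Kazda's proof is an induction. He introduces two partial equivalence relations
on a digraph $G$, develops their properties, forms the two quotients $G^+$ and
$G^-$, and proves that these are isomorphic. A majority on $G^+$ is then
conjugated to one on $G^-$. Two computations with the isomorphism show that
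these operations have a common lift to $G$ and that the lift preserves edges.

We keep Kazda's plan of shrinking the digraph and lifting a majority, together
with his rectangularity observation and his base case. Our point is that one
auxiliary digraph and one majority on it are enough. The vertices of this
digraph are the nonempty out-neighbourhoods of $G$ (it coincides with Kazda's
$G^-$). Such a set has two roles: it contains vertices of $G$, and it is the
out-neighbourhood of vertices of $G$. Using both roles, we obtain the lift
from the very definition of an edge, and it preserves edges by a one-line
check. The equivalence relations, the lemma on their properties, the second
quotient, the isomorphism and the conjugated operation are no longer needed.

The auxiliary digraph also has precedents in other areas. It is essentially
the passage from a line digraph to its root \cite{HN}, and Kitchens
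\cite{Kitchens} used a similar induction on follower sets for group shifts.

Section~\ref{secFinite} contains the whole proof of Kazda's theorem and relies
on no outside results. Section~\ref{secInfinite}, which is not needed for that
proof, treats infinite digraphs. We have not found this extension in the
literature.

\section{Preliminaries}

A \emph{digraph} $G$ is a set $V(G)$, possibly empty, with a binary relation
$\to$. Loops are allowed. The \emph{out-neighbourhood} of a vertex $v$ is
$v^+=\{u: v\to u\}$.

\begin{definition}
A map $f:V(G)^3\to V(G)$ is a \emph{polymorphism} of $G$ if $x\to x'$,
$y\to y'$ and $z\to z'$ imply $f(x,y,z)\to f(x',y',z')$. A polymorphism $m$ is
\emph{Maltsev} if
\[
m(x,y,y)=m(y,y,x)=x \quad\text{for all } x,y,
\]
and a polymorphism $M$ is a \emph{majority} if
\[
M(x,x,y)=M(x,y,x)=M(y,x,x)=x \quad\text{for all } x,y.
\]
A digraph with a Maltsev polymorphism is called a \emph{Maltsev digraph}.
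\end{definition}

\begin{definition}
A \emph{block} of $G$ is a nonempty set of the form $v^+$. The \emph{block
digraph} $\partial G$ has the blocks as its vertices, with $A\to B$ if and
only if $B=w^+$ for some $w\in A$.
\end{definition}

\section{Finite Maltsev digraphs}\label{secFinite}

In the next two observations, $G$ is any digraph with a Maltsev polymorphism
$m$.

\begin{observation}\label{obsDisjoint}
Distinct blocks of $G$ are disjoint.
\end{observation}
\begin{proof}
If $u\in x^+\cap y^+$ and $v\in y^+$, then $x=m(x,y,y)\to m(u,u,v)=v$. Hence
$y^+\subseteq x^+$, and by symmetry $x^+=y^+$.
\end{proof}

\begin{observation}\label{obsMaltsev}
The digraph $\partial G$ is Maltsev.
\end{observation}
\begin{proof}
For blocks $A=a^+$, $B=b^+$, $C=c^+$ put $m'(A,B,C)=m(a,b,c)^+$. This is the
unique block containing the nonempty set $m(A\times B\times C)$, so it does
not depend on the choice of $a,b,c$. The Maltsev identities pass from $m$ to
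$m'$. Any three edges of $\partial G$ have the form $A\to x^+$, $B\to y^+$,
$C\to z^+$ with $x\in A$, $y\in B$, $z\in C$. The vertex $m(x,y,z)$ lies in
$m'(A,B,C)$ and has out-neighbourhood $m'(x^+,y^+,z^+)$, so
$m'(A,B,C)\to m'(x^+,y^+,z^+)$.
\end{proof}

\begin{theorem}[Kazda]\label{thmFinite}
Every finite Maltsev digraph $G$ has a majority polymorphism.
\end{theorem}
\begin{proof}
We use induction on $n=|V(G)|$. There are at most $n$ blocks. If there are
exactly $n$, then the sets $v^+$ are $n$ disjoint singletons, so $G$ is the
graph of a permutation. In this case let $M(x,y,z)$ be $y$ if $y=z$, and $x$
otherwise. This operation commutes with every permutation, so it is a majority
of $G$.

If there are fewer than $n$ blocks, then $\partial G$ has a majority $N$ by
Observation~\ref{obsMaltsev} and induction. Choose $M(x,y,z)$ to be a vertex
$w$ such that
\begin{enumerate}[(a)]
\item $w\in N(A,B,C)$, if $x,y,z$ lie in blocks $A,B,C$ respectively;
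\item $w^+=N(x^+,y^+,z^+)$, if $x^+,y^+,z^+$ are all nonempty.
\end{enumerate}
Each condition alone can be met, because the values of $N$ are blocks. When
both apply, we have $A\to x^+$, $B\to y^+$ and $C\to z^+$, and therefore
$N(A,B,C)\to N(x^+,y^+,z^+)$. By the definition of $\partial G$, this says
exactly that $w$ exists. If two of $x,y,z$ are equal, then the repeated vertex
satisfies (a) and (b) since $N$ is a majority, and we choose it as $w$. Thus
$M$ satisfies the majority identities.

Finally, let $x\to x'$, $y\to y'$ and $z\to z'$. Then $x',y',z'$ lie in the
blocks $x^+,y^+,z^+$, so (a) and (b) give
\[
M(x',y',z')\in N(x^+,y^+,z^+)=M(x,y,z)^+. \qedhere
\]
\end{proof}

\section{Infinite Maltsev digraphs}\label{secInfinite}

For infinite $G$, the digraph $\partial G$ need not be smaller than $G$. We
therefore work with all the iterates of $\partial$ at once, and replace the
induction on digraphs by a recursion on triples of vertices. In this section
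we assume the axiom of choice.

Let $G$ be a Maltsev digraph. Put $G_0=G$ and $G_{k+1}=\partial G_k$, and
regard the vertex sets of these digraphs as disjoint. Each $G_k$ is Maltsev by
Observation~\ref{obsMaltsev}. For $v\in V(G_k)$, let $h(v)=v^+$ if this set is
nonempty, and let $t(v)$ be the block containing $v$ if there is one. Then $h$
and $t$ are partial maps from $V(G_k)$ onto $V(G_{k+1})$, and:
\begin{enumerate}[(i)]
\item $u\to v$ in $G_k$ if and only if $h(u)$ and $t(v)$ are defined and equal;
\item the edges of $G_{k+1}$ are exactly the pairs $(t(v),h(v))$, where
$v\in V(G_k)$ and both values are defined;
\item if $h(v)$ and $t(v)$ are defined, then $h(t(v))$ and $t(h(v))$ are
defined and equal.
\end{enumerate}
Here (i) and (ii) restate the definitions, and (iii) follows by applying (i)
to the edge given by (ii).

A \emph{triple} is an element of $V(G_k)^3$ for some $k$. We apply $h$ and $t$
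to triples coordinatewise, whenever all three values are defined. A
\emph{route} from a triple $T$ is a finite, possibly empty, sequence of such
steps starting at $T$. Its endpoint is a \emph{descendant} of $T$. The next
observation is a standard confluence argument.

\begin{observation}\label{obsRoutes}
Consider routes from $T$ to $U$ and from $T$ to $W$. If the second has at
least as many $h$-steps and at least as many $t$-steps as the first, then $W$
is a descendant of $U$.
\end{observation}
\begin{proof}
We use induction on the length of the first route, the case of length zero
being trivial. Suppose that it begins with $h$; the other case is symmetric.
The second route begins with $j\geq0$ steps $t$ followed by a step $h$. Since
$h(T)$ is defined, $j$ applications of (iii) give $h(t^j(T))=t^j(h(T))$. So we
may reorder the second route to begin with $h$ as well, and apply the
induction hypothesis to $h(T)$.
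\end{proof}

\begin{theorem}\label{thmInfinite}
Every Maltsev digraph, finite or infinite, has a majority polymorphism.
\end{theorem}
\begin{proof}
We will assign to each triple $T\in V(G_k)^3$ a vertex $M(T)\in V(G_k)$ so that
\begin{enumerate}[(1)]
\item $M(T)$ is the repeated entry of $T$, if there is one;
\item $h(M(T))=M(h(T))$ if $h(T)$ is defined, and $t(M(T))=M(t(T))$ if $t(T)$
is defined.
\end{enumerate}
This suffices. Indeed, if $T\to T'$ coordinatewise in $G$, then $h(T)=t(T')$
by (i). Hence $h(M(T))=t(M(T'))$ by (2), and $M(T)\to M(T')$ by (i).

\medskip\noindent\emph{Triples on which a projection works.}
Say that a triple has \emph{type 1} if it is $(x,y,y)$ with $x\neq y$. Let $P$
be the set of triples with no descendant of type 1. Say that $(x,y,z)$ has
\emph{type 2} if it lies in $P$ and $x\neq y$. Let $Q$ be the set of triples
with no descendant of type 2.

Put $M(x,y,z)=x$ on $P$ and $M(x,y,z)=y$ on $Q$. The two rules agree on
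$P\cap Q$, where $x=y$. Both sets are closed under taking descendants, so (2)
holds on $P\cup Q$. Condition (1) could fail only at a triple $(x,y,y)\in P$
or $(x,y,x)\in Q$ with $x\neq y$. The former has type 1, so it is not in $P$.
All descendants of the latter have equal first and third entries, so it lies
in $P$, has type 2, and is not in $Q$. Thus (1) holds on $P\cup Q$.

\medskip\noindent\emph{Every infinite sequence of steps enters $P\cup Q$.}
A triple of either type has no descendant of the other type. For type 2 this
is the definition of $P$. A descendant of a type 1 triple has the form
$(x,y,y)$, so it cannot lie in $P$ unless $x=y$.

Suppose that $T_0,T_1,\dots$ all lie outside $P\cup Q$, and that each
$T_{n+1}$ is $h(T_n)$ or $t(T_n)$. Then each $T_n$ has descendants of both
types. Assume that $h$ is used infinitely often; the case of $t$ is symmetric.
Among all routes from $T_0$ to a triple of type 1 or 2, take one with the
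fewest $t$-steps, and let $U$ be its endpoint. For large $n$, the route
$T_0,\dots,T_n$ has at least as many $h$-steps as the route to $U$. Extend it
to a triple $W$ of the type opposite to that of $U$. The extended route also
has at least as many $t$-steps as the route to $U$, by minimality. By
Observation~\ref{obsRoutes}, $W$ is a descendant of $U$, a contradiction.

\medskip\noindent\emph{The remaining triples.}
We may now define $M$ outside $P\cup Q$ by well-founded recursion. Let
$T\in V(G_k)^3$, and suppose that $M$ is defined and satisfies (1) and (2) on
all other descendants of $T$. If $T$ has a repeated entry, let $M(T)$ be that
entry. Then (2) holds at $T$, because (1) holds at those of $h(T),t(T)$ that
are defined.

Otherwise only (2) has to be arranged. If at most one of $h(T),t(T)$ is
defined, this is possible because $h$ and $t$ are onto. If both are defined,
then (2) and (iii) give
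\[
h(M(t(T)))=M(h(t(T)))=M(t(h(T)))=t(M(h(T))).
\]
By (i), $M(t(T))\to M(h(T))$ is an edge of $G_{k+1}$. By (ii), this edge is
$(t(w),h(w))$ for some $w\in V(G_k)$, and we put $M(T)=w$.
\end{proof}

\section{Conclusions and open problems}

Once the out-neighbourhoods are known to be equal or disjoint, every vertex
with an in-neighbour and an out-neighbour determines an edge of $\partial G$,
and every edge of $\partial G$ arises in this way. Lifting a majority from
$\partial G$ to $G$ then amounts to choosing a vertex that represents a given
edge. For finite digraphs, this remark and the case of permutations make up
the whole proof.

The proof of Theorem~\ref{thmInfinite} makes infinitely many such choices. It
would be interesting to know whether the theorem can be proved without the
axiom of choice, and which other implications between polymorphisms of finite
digraphs remain true for infinite ones.

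\end{document}
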